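# Splitting weighted manifolds from a single complete ray

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakurai proved that a weighted manifold with boundary is a twisted product if it satisfies the Wylie–Yeroshkin curvature bounds, contains a ray minimizing the distance from the boundary, and has a weight $f$ bounded above. We replace the global bound on $f$ by the divergence of $\int e^{-2f/(n-1)}dt$ along that one ray, and we show that this threshold is sharp. We also strengthen the conclusion to a warped product, apart from one explicit two-dimensional family with unbounded weight. This answers a question of Sakurai. The same method proves the splitting theorems of Lichnerowicz, Fang–Li–Zhang and Wylie with a growth hypothesis on $f$ only along the given line.

## 1. Introduction

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $n\ge2$, possibly with boundary, and let $f\in C^\infty(M)$. Put
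$$m=n-1,\qquad \phi=f/m,\qquad u=e^{\phi},\qquad \Delta_f=\operatorname{tr}\nabla^2-\langle\nabla f,\nabla\,\cdot\,\rangle .$$
For $N\in(-\infty,1]\cup(n,\infty]$ let $\operatorname{Ric}^N_f=\operatorname{Ric}+\nabla^2f-\frac{df\otimes df}{N-n}$. Then
$$\operatorname{Ric}^1_f=\operatorname{Ric}+m\frac{\nabla^2u}{u}=\operatorname{Ric}^N_f+\frac{N-1}{N-n}\,\frac{df\otimes df}{m}.\tag{1.1}$$
The coefficient $\frac{N-1}{N-n}$, read as $1$ for $N=\infty$, is positive when $N\ne1$. So $N=1$ gives the weakest curvature condition.

If $\Sigma=\partial M$ is nonempty, let $h$ be its induced metric and let $\rho=d(\cdot,\Sigma)$. The weighted mean curvature is $H_f=-\Delta_f\rho|_\Sigma$. We do not assume that $\Sigma$ is compact. For $\lambda\ge0$ we consider the conditions
$$\operatorname{Ric}^N_f\ge-m\lambda^2u^{-4}g,\qquad H_f\ge m\lambda u^{-2}.\tag{1.2}$$
These are the conditions of [Sa], following [WY], with $\kappa=-\lambda^2$.

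Geodesics have unit speed. A *$\Sigma$-ray* is a geodesic $\gamma:[0,\infty)\to M$ with $\rho(\gamma(t))=t$. A ray $\gamma$ is *$f$-complete* if
$$\int_0^\infty e^{-2f(\gamma(t))/m}\,dt=\infty .$$

### Known results

Extending work of Kasue [K] and Croke–Kleiner [CK], Sakurai [Sa, Theorem 1.1] proved the following. Suppose that (1.2) holds with $N\le1$, that a $\Sigma$-ray exists, and that $\sup_Mf<\infty$. Then $M=[0,\infty)\times\Sigma$, with a *twisted* product metric $dt^2+F(t,z)^2h$.

For $\lambda=0$ this metric is a *warped* product, that is, $F$ depends only on $t$ [Sa′, Corollary 1.4]. Whether the same holds for $\lambda>0$ is left open in [Sa, Remark 5.1]. Kuwae–Sakurai [KS, Theorem 4.1] extended the theorem to curvature bounds with an extra parameter $\varepsilon$. They also assume a global bound on the weight and obtain a twisted product.

Without boundary, the Cheeger–Gromoll splitting theorem was extended to $\operatorname{Ric}^\infty_f\ge0$ by Lichnerowicz [L] for bounded $f$. Fang–Li–Zhang [FLZ] need only that $f$ be bounded above, or satisfy an averaged growth condition along all rays. Wylie [W] obtained a warped splitting for $\operatorname{Ric}^1_f\ge0$ when $f$ is bounded above, and more generally under a global condition that makes every ray $f$-complete. The later related theorems known to me [KSh, BF, CFMR, SWZ] impose such a completeness condition on the whole manifold or on a whole end.

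### New results

**Theorem A.** *Let $\lambda\ge0$ and $N\in(-\infty,1]\cup(n,\infty]$. Assume (1.2), and assume that there is one $f$-complete $\Sigma$-ray. Then $\Sigma$ is connected, the normal exponential map identifies $M$ with $[0,\infty)\times\Sigma$, and one of the following holds.*

**(a)** *$\lambda=0$, $f(t,z)=f_1(t)+f(0,z)$, and $g=dt^2+e^{2f_1(t)/m}h$.*

**(b)** *$\lambda>0$, $f$ depends only on $t$, $\operatorname{Ric}_h\ge0$, and*
$$g=dt^2+F(t)^2h,\qquad F(t)=\exp\Big(\phi(t)-\phi(0)-\lambda\int_0^te^{-2\phi}\Big).$$

**(c)** *$\lambda>0$, $n=2$, $N=1$, and $\Sigma\cong\mathbb R$. There are a nonconstant convex function $w:\mathbb R\to(0,\infty)$ and a positive function $A(t)$ such that, with $\sigma(t)=\int_0^tA^{-1}$,*
$$g=dt^2+\frac{A(t)}{w(x)+\lambda\sigma(t)}\,dx^2,\qquad e^{2f}=A(t)\big(w(x)+\lambda\sigma(t)\big).$$

*If $N\ne1$, then $\partial_tf=0$. Hence $g$ is then a Riemannian product in case (a), and $f$ is constant in case (b).*

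In case (c), $f|_\Sigma$ is unbounded above. Thus **under Sakurai's hypotheses $M$ is always a warped product**, which answers his question.

Section 6 shows that case (c) occurs. It also shows that the hypothesis is sharp. Theorem A applies when
$$f(\gamma(t))\le\tfrac m2(\log t+\log\log t)+O(1),$$
whereas for $n\ge3$ even twisted splitting fails if $\log\log t$ is replaced by $(1+\epsilon)\log\log t$. Finally, Section 6 shows that Theorem A improves [KS, Theorem 4.1] in every case where that theorem restricts the weight.

**Theorem B.** *Let $\partial M=\emptyset$ and $\operatorname{Ric}^N_f\ge0$, with $N\in(-\infty,1]\cup(n,\infty]$. Suppose that $M$ contains a line both of whose halves are $f$-complete. Then $M=\mathbb R\times L$, with*
$$f=f_1(t)+f_0(z),\qquad g=dt^2+e^{2f_1(t)/m}g_L .$$
*If $N\ne1$, then $f_1$ is constant.*

**Corollary C.** *Let $\partial M=\emptyset$ and $\operatorname{Ric}+\nabla^2f\ge0$. Suppose that a line $\gamma$ satisfies, for both signs,*
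$$\liminf_{T\to\infty}\frac1{T^2}\int_0^Tf(\gamma(\pm t))\,dt\le0 .$$
*Then $M$ is isometric to a product $\mathbb R\times L$, and $f$ is constant along $\mathbb R$. In particular, this holds if $f(\gamma(t))\le o(|t|)$.*

### Method

The usual proofs apply Laplacian comparison along rays asymptotic to $\gamma$, so they need control of $f$ along those rays. We instead bound the Laplacian of $d(\gamma(T),\cdot)$ on a fixed small ball in an integral sense. The error is controlled by $u(\gamma(T))\,\theta_T$, where $\theta_T$ is the angle at $\gamma(T)$ between $\gamma$ and a shortest geodesic coming from the ball.

Convergence of the Busemann function makes $\theta_T^2$ integrable in $T$. On the other hand, $f$-completeness says that $u(\gamma(T))^{-2}$ is not integrable. Hence the error tends to zero along a sequence.

To remove the twisting we start from Wylie's observation [W, Proposition 2.2] that the mixed curvature terms must vanish. This suffices for $\lambda=0$. For $\lambda>0$ we need further global arguments, which differ for $n=2$, $n=3$ and $n\ge4$.

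## 2. Distance functions

Put
$$E=\operatorname{Ric}^1_f+m\lambda^2u^{-4}g .$$
By (1.1), the Ricci bound in (1.2) implies $E\ge0$. If $\partial M=\emptyset$, set $\rho=\infty$.

We use two standard facts. Let $r$ be either $d(p,\cdot)$ on the set $\{0<d(p,\cdot)<\rho(p)\}$, or the distance from a nonempty boundary on $\operatorname{Int}M$.

* The function $r$ is smooth outside the cut locus, which is a relatively closed null set.
* Let $x'$ lie at a small distance $\delta$ from $x$ on a shortest geodesic from $x$ to $p$, or to $\Sigma$. Then $r(x')+d(x',\cdot)$ is a smooth upper support function for $r$ at $x$. Thus $r$ is locally semiconcave, with an upper Hessian bound depending only on $\delta$ and the geometry near $x$. In particular, the distribution $\Delta_fr$ is at most its almost everywhere pointwise value.

Now let $r$ be any smooth function with $|\nabla r|=1$, and let primes denote derivatives along $\nabla r$. Put $k=\Delta_fr/m$, and let $\mathring H$ be the trace-free part of $\nabla^2r$ on $(\nabla r)^\perp$. The identity $(\Delta r)'=-|\nabla^2r|^2-\operatorname{Ric}(\nabla r,\nabla r)$ becomes
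$$k'=-(k+\phi')^2-\tfrac1m\big(|\mathring H|^2+\operatorname{Ric}^\infty_f(\nabla r,\nabla r)\big).\tag{2.1}$$
In terms of $\eta=u^2k$, this is the Riccati equation used in [W, WY, Sa]:
$$u^2\eta'=\lambda^2-\eta^2-\frac{u^4}m\big(|\mathring H|^2+E(\nabla r,\nabla r)\big).\tag{2.2}$$

The next estimate involves the weight only at the two ends of a geodesic.

**Lemma 2.1.** *Assume $E\ge0$. Let $r=d(p,\cdot)$, and write $d\mathrm{vol}=J\,dr\,d\xi$ in polar coordinates at $p$. On $\{0<r<\rho(p)\}$, outside the cut locus,*
$$u^m\,\big(\Delta_fr-m\lambda u^{-2}\big)_+^m\,J\le m^m\,u(p)^m .$$

*Proof.* Along a minimizing geodesic from $p$, put $y=J^{1/m}/u$ and $P=y(\eta-\lambda)$. Since $J'/J=\Delta r$, we have $u^2y'=\eta y$. By (2.2),
$$u^2P'\le y\eta(\eta-\lambda)+y(\lambda^2-\eta^2)=-\lambda P .$$
As $r\to0$ we have $y\sim r/u(p)$ and $\eta\sim u(p)^2/r$, so $P\to u(p)$. Hence $P\le u(p)$. It remains to note that $P=J^{1/m}u\,(k-\lambda u^{-2})$. ∎

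## 3. The Busemann function of one complete ray

For a ray $\gamma$, put $r_T=d(\gamma(T),\cdot)$ and $b_T=T-r_T$. As $T\to\infty$, the functions $b_T$ increase locally uniformly to the Busemann function $b$. If $\gamma$ is a $\Sigma$-ray, then $b\le\rho$.

**Proposition 3.1.** *Assume $E\ge0$, and let $\gamma$ be an $f$-complete ray. If $\partial M=\emptyset$, let $\Omega=M$. Otherwise assume that $\gamma$ is a $\Sigma$-ray, and let $\Omega=\{b>0\}\subset\operatorname{Int}M$. Then*
$$\Delta_fb\ge-m\lambda u^{-2}\quad\text{in the sense of distributions on }\Omega .$$

*Proof.* Fix a small ball $U$ with compact closure in $\Omega$. Choose $T_0$ so that $1<r_T<\rho(\gamma(T))$ on $\overline U$ for all $T\ge T_0$. When there is a boundary, the second inequality just says $b_T>0$. Define, almost everywhere on $U$,
$$D_T=\big(\Delta_fr_T-m\lambda u^{-2}\big)_+ .$$
The support functions of Section 2, with a fixed $\delta$, give $D_T\le C_1$ with $C_1$ independent of $T$. They also give
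$$\Delta_fb_T\ge-m\lambda u^{-2}-D_T$$
in the sense of distributions on $U$. It therefore suffices to find $T_j\to\infty$ with $\int_UD_{T_j}\,d\mathrm{vol}\to0$.

*Step 1: choice of $T_j$.* Let $x\in U$ lie outside the cut locus of $\gamma(T)$. Let $\xi_T(x)$ be the initial unit vector of the shortest geodesic from $\gamma(T)$ to $x$, and put
$$\theta_T(x)=|\xi_T(x)+\gamma'(T)| .$$
By the first variation formula,
$$\partial_Tb_T(x)=1+\langle\xi_T(x),\gamma'(T)\rangle=\tfrac12\theta_T(x)^2 .$$
This holds for almost every pair $(T,x)$, and $T\mapsto b_T(x)$ is Lipschitz. Fubini's theorem gives
$$\int_{T_0}^\infty\!\!\int_U\theta_T^2\,d\mathrm{vol}\,dT=2\int_U(b-b_{T_0})\,d\mathrm{vol}<\infty .$$
Write $u_T=u(\gamma(T))$. Since $\int^\infty u_T^{-2}\,dT=\infty$, there are $T_j\to\infty$ such that
$$u_{T_j}^2\int_U\theta_{T_j}^2\,d\mathrm{vol}\longrightarrow0 .\tag{3.1}$$

*Step 2: the integral of $D_T$.* For $\epsilon>0$, let $G$ be the set of points of $U$, outside the cut locus of $\gamma(T)$, at which $u_T\theta_T\le\epsilon$.

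Use polar coordinates at $\gamma(T)$. The directions of the points of $G$ lie in a spherical cap of measure at most $c_m(\epsilon/u_T)^m$, where $c_m$ depends only on $m$. Their radii lie in an interval of length at most $\operatorname{diam}U$. By Lemma 2.1,
$$\int_Gu^mD_T^m\,d\mathrm{vol}\le m^mu_T^m\cdot c_m(\epsilon/u_T)^m\operatorname{diam}U=m^mc_m\,\epsilon^m\operatorname{diam}U .$$
Since $u$ has a positive lower bound on $U$, Hölder's inequality gives $\int_GD_T\,d\mathrm{vol}\le C_2\epsilon$, with $C_2$ independent of $T$ and $\epsilon$. On $U\setminus G$ we use $D_T\le C_1$ and Chebyshev's inequality. Altogether,
$$\int_UD_T\,d\mathrm{vol}\le C_2\epsilon+C_1\epsilon^{-2}u_T^2\int_U\theta_T^2\,d\mathrm{vol}.$$
Take $T=T_j$, let $j\to\infty$ using (3.1), and then let $\epsilon\to0$. ∎

## 4. The product structure

**Lemma 4.1.** *Let $I$ be an interval containing $0$, and let $g=dt^2+g_t$ on $I\times\Sigma$, with $g_0=h$. Suppose that $\Delta_ft=-m\lambda u^{-2}$. Then $E\ge0$ if and only if the following three conditions hold:*
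$$g_t=e^{2\psi}h,\qquad \psi_t=\phi_t-\lambda u^{-2},\qquad\psi(0,\cdot)=0;\tag{4.1}$$
$$a:=\phi_t+\tfrac{m-2}2\lambda u^{-2}\quad\text{depends only on }t;\tag{4.2}$$
$$\operatorname{Ric}_{g_t}+m\,\frac{\nabla^2_{g_t}u}{u}\ge a'(t)\,g_t\quad\text{on every slice}.\tag{4.3}$$
*In that case $E(\partial_t,\cdot)=0$.*

*Proof.* Apply (2.2) to $r=t$, for which $\eta\equiv-\lambda$. If $E\ge0$, then $\mathring H=0$. Thus $\frac12\partial_tg_t=(\phi_t-\lambda u^{-2})g_t$, which is (4.1).

For any metric $dt^2+e^{2\psi}h$ and any $X,Y$ tangent to $\Sigma$, the Gauss, Codazzi and radial curvature equations give
$$\begin{aligned}
\operatorname{Ric}(\partial_t,\partial_t)&=-m(\psi_{tt}+\psi_t^2), &\nabla^2u(\partial_t,\partial_t)&=u_{tt},\\
\operatorname{Ric}(\partial_t,X)&=-(m-1)X\psi_t, &\nabla^2u(\partial_t,X)&=Xu_t-\psi_tXu,\\
\operatorname{Ric}(X,Y)&=\big(\operatorname{Ric}_{g_t}-(\psi_{tt}+m\psi_t^2)g_t\big)(X,Y), &\nabla^2u(X,Y)&=\big(\nabla^2_{g_t}u+\psi_tu_tg_t\big)(X,Y).
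\end{aligned}\tag{4.4}$$
Substituting (4.1), we obtain
$$E(\partial_t,\partial_t)=0,\qquad E(\partial_t,X)=Xa,\qquad E|_{T\Sigma}=\operatorname{Ric}_{g_t}+m\frac{\nabla^2_{g_t}u}u-(\partial_ta)\,g_t .$$
A symmetric form with $E(\partial_t,\partial_t)=0$ is nonnegative exactly when its mixed terms vanish and its restriction to $T\Sigma$ is nonnegative. ∎

We use the strong maximum principle for locally Lipschitz weak subsolutions [GT, Theorem 8.19].

**Proof of Theorem B.** Let $b^\pm$ be the Busemann functions of the two halves of the line. Proposition 3.1, with $\lambda=0$, gives $\Delta_fb^\pm\ge0$. Also $b^++b^-\le0$, with equality on the line. By the strong maximum principle, $b^+=-b^-$. Thus $\Delta_fb^+=0$, and $b^+$ is smooth.

A smooth Busemann function has unit gradient. Its gradient flow therefore identifies $M$ with $\mathbb R\times L$, where $L=\{b^+=0\}$, $t=b^+$ and $g=dt^2+g_t$. Lemma 4.1 gives $\psi_t=\phi_t=a(t)$, which is the asserted form of $f$ and $g$. It also gives $\operatorname{Ric}^1_f(\partial_t,\partial_t)=0$. If $N\ne1$, then (1.1) forces $\partial_tf=0$. ∎

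**Proof of Corollary C.** By Theorem B it suffices to show that each half of $\gamma$ is $f$-complete. The function $r=d(\gamma(0),\cdot)$ is smooth near $\gamma(t)$ for $t>0$. Along $\gamma$, (2.1) gives $k'\le-(k+\phi')^2$.

Suppose that $k(t_0)=-c<0$ for some $t_0$. For $t\ge t_0$ put $K=-k\ge c$ and $W=\int_{t_0}^tK$. Then $K'\ge K^2-2K\phi'$, so $(\log K+2\phi)'\ge W'$. Hence $e^{-2\phi}\le CW'e^{-W}$. Since $W\ge c(t-t_0)$,
$$\int_{t_0}^\infty e^{ct/2-2\phi}\,dt\le C'\int_{t_0}^\infty W'e^{-W/2}\,dt<\infty .$$
By Jensen's inequality, $\frac1T\int_0^T(ct/2-2\phi)\,dt\le0$ for all large $T$. That is, $T^{-2}\int_0^T\phi\,dt\ge c/8$, contrary to the hypothesis.

Therefore $k\ge0$ for all $t>0$. Moreover,
$$k+\phi'\le t(k+\phi')^2+\frac1{4t}\le-tk'+\frac1{4t},$$
so $(\phi+tk)'\le1/(4t)$. Thus $\phi(\gamma(t))\le\frac14\log t+C$ for $t\ge1$, and this half of $\gamma$ is $f$-complete. The same argument applies to the other half. ∎

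**Proof of Theorem A, first part.** Apply (2.2) to $r=\rho$ along a normal geodesic. We have $\eta(0)\le-\lambda$ and
$$u^2(\eta+\lambda)'\le(\lambda-\eta)(\eta+\lambda).$$
So $\eta\le-\lambda$ up to the cut point. This recovers Sakurai's comparison $\Delta_f\rho\le-m\lambda u^{-2}$. By semiconcavity it holds in the sense of distributions on $\operatorname{Int}M$.

Let $b$ be the Busemann function of the given $\Sigma$-ray $\gamma$. By Proposition 3.1, the nonpositive function $b-\rho$ satisfies $\Delta_f(b-\rho)\ge0$ on $\Omega=\{b>0\}$. The set
$$Z=\{x\in\operatorname{Int}M:b(x)=\rho(x)\}$$
contains $\gamma((0,\infty))$, is closed in $\operatorname{Int}M$, and lies in $\Omega$. By the strong maximum principle it is open. Hence $Z=\Omega=\operatorname{Int}M$, and
$$\Delta_f\rho=-m\lambda u^{-2}.$$

By elliptic regularity $\rho$ is smooth in the interior, and it is always smooth near $\Sigma$. By completeness, the flow of the unit vector field $\nabla\rho$ identifies $M$ with $[0,\infty)\times\Sigma$, with $t=\rho$ and $g=dt^2+g_t$. In particular, $\Sigma$ is connected and $\gamma(t)=(t,z_0)$ for some $z_0$. Each slice is closed in $M$, so **each metric $g_t$ is complete**.

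Lemma 4.1 now gives (4.1)–(4.3) and $E(\partial_t,\partial_t)=0$. If $N\ne1$, then (1.1) and (1.2) force $\partial_tf=0$. If $\lambda=0$, then $\psi_t=\phi_t=a(t)$, which proves (a).

## 5. Removing the twisting when $\lambda>0$

We continue the proof of Theorem A, now with $\lambda>0$. Define
$$w=u(0,\cdot)^2,\qquad A(t)=\exp\Big(2\int_0^ta\Big),\qquad\sigma(t)=\int_0^tA^{-1},\qquad\beta=Aa'=\frac{da}{d\sigma},$$
and let $\sigma_\infty=\lim_{t\to\infty}\sigma(t)$. Equation (4.2) reads $(u^2)_t=2au^2-(m-2)\lambda$. Its solution is
$$u^2=AQ,\qquad Q(t,z)=w(z)-(m-2)\lambda\sigma(t)>0 .\tag{5.1}$$
If $w$ is constant, then $f$ depends only on $t$, and (4.1) gives the metric in (b).

By (5.1), $u^{-2}dt=d\sigma/Q$ along each normal geodesic. The $f$-completeness of $\gamma$ therefore means that
$$\sigma_\infty=\infty\quad\text{if }m\le2,\qquad\qquad(m-2)\lambda\sigma_\infty=w(z_0)\quad\text{if }m\ge3 .\tag{5.2}$$
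Integrating (4.1) gives
$$g_t=\begin{cases}A\,Q^{\nu}h_1,\quad\text{where }\nu=\frac m{m-2},\ \ h_1=w^{-\nu}h,&\text{if }m\ne2,\\[2pt] A\,e^{-2\lambda\sigma/w}\,h,&\text{if }m=2.\end{cases}\tag{5.3}$$

**Lemma 5.1.**

1. *If $\sigma_\infty=\infty$, then $\limsup_{t\to\infty}\beta(t)\ge0$.*
2. *If $\sigma_\infty<\infty$, then there is $C>0$ with the following property. For every sufficiently small $\delta>0$, some $t$ satisfies $\sigma_\infty-\sigma(t)\le\delta$ and $\beta(t)\ge-C/\delta$.*

*Proof.* (1) Regarding $A$ as a function of $\sigma$, we have $d^2(A^{-1})/d\sigma^2=-2\beta$. If $\beta\le-c<0$ eventually, then $A=O(\sigma^{-2})$. Then $t=\int A\,d\sigma$ is bounded, a contradiction.

(2) The claim is clear if $\beta(t)\ge0$ for arbitrarily large $t$. Otherwise $a$ is eventually decreasing. It cannot be eventually negative, because then $A$ would be bounded and $\sigma_\infty=\infty$. Thus $a$ is bounded. Now apply the mean value theorem to $a$, as a function of $\sigma$, on $[\sigma_\infty-\delta,\sigma_\infty-\delta/2]$. ∎

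### 5.1. Dimension $n\ge4$

Here $m\ge3$ and $\nu>1$. Derivatives on $\Sigma$ are taken with respect to $h_1$ unless indicated. Fix $t$ and put $\chi=\frac\nu2\log Q$, so that $g_t=Ae^{2\chi}h_1$. The conformal change formulas are
$$\operatorname{Ric}_{g_t}=\operatorname{Ric}_{h_1}-(m-2)(\nabla^2\chi-d\chi\otimes d\chi)-\big(\Delta\chi+(m-2)|d\chi|^2\big)h_1,$$
$$\frac{\nabla^2_{g_t}u}u=\nabla^2\phi+d\phi\otimes d\phi-d\chi\otimes d\phi-d\phi\otimes d\chi+\langle d\chi,d\phi\rangle h_1 .$$
On the slice we have $m\,d\phi=(m-2)\,d\chi$. The Hessian terms cancel, and (4.3) becomes
$$\operatorname{Ric}_{h_1}-(\Delta\chi)h_1-\tfrac2\nu\,d\chi\otimes d\chi\ \ge\ \beta Q^\nu h_1 .\tag{5.4}$$
Evaluate this on a unit vector parallel to $\nabla\chi$, or on any unit vector if $\nabla\chi=0$. Since $\Delta\chi+\frac2\nu|d\chi|^2=\frac\nu2\,\Delta w/Q$, we obtain
$$\tfrac\nu2\,\Delta w\le|\operatorname{Ric}_{h_1}|\,Q-\beta\,Q^{1+\nu}\qquad\text{for every }t.\tag{5.5}$$

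Put $q=w-w(z_0)$. By (5.2), $Q=q+(m-2)\lambda(\sigma_\infty-\sigma)$. As $Q>0$ for all $t$, we have $q\ge0$.

Let $V$ be a small relatively compact connected neighbourhood of a zero of $q$. For $z\in V$ and small $\delta>q(z)$, choose $t$ by Lemma 5.1(2). Then $Q(t,z)\le C\delta$, and (5.5) gives
$$\Delta q(z)\le C(\delta+\delta^\nu)\le2C\delta,$$
with constants independent of $z$ and $\delta$. Letting $\delta\downarrow q(z)$ gives $\Delta q\le2Cq$ on $V$.

By Hopf's strong maximum principle [GT, Theorem 3.5], $q=0$ on $V$. So the zero set of $q$ is nonempty, open and closed, and $w$ is constant.

Now (5.4) reads $\operatorname{Ric}_{h_1}\ge\beta Q^\nu h_1$. At the times given by Lemma 5.1(2), we have $\beta Q^\nu\ge-C\delta^{\nu-1}$. Letting $\delta\to0$ gives $\operatorname{Ric}_h\ge0$. This proves (b) for $n\ge4$.

### 5.2. Dimension $n=3$

**Lemma 5.2.** *Let $(\Sigma,h)$ be a connected surface without boundary, and let $v>0$ and $\varphi$ be smooth functions on it. Suppose that, for an unbounded set of numbers $\sigma>0$, the metric $\hat g=e^{-2\sigma v}h$ is complete and its Gauss curvature satisfies*
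$$K_{\hat g}\,\hat g+\nabla^2_{\hat g}\varphi+\tfrac12\,d\varphi\otimes d\varphi\ge-\hat g .\tag{5.6}$$
*Then $v$ is constant.*

*Proof.* Suppose not. Near a regular point of $v$, take a chart whose first coordinate is $v$. In a relatively compact coordinate ball, fix a point $p$ and a closed coordinate disc $D$ with $\max_Dv<v(p)$. Let $r=d_{\hat g}(p,\cdot)$. All constants below are independent of $\sigma$.

Along the coordinate segment from $z\in D$ to $p$, parametrized by $\tau\in[0,1]$, we have $v\ge v(z)+c\tau$ with $c>0$. On the other hand, every path from $p$ to $D$ must leave a fixed small disc about $p$. These two observations give
$$C^{-1}e^{-C\sigma}\le r(z)\le C\sigma^{-1}e^{-\sigma v(z)}\qquad(z\in D).\tag{5.7}$$
In particular, $r\le\frac14$ on $D$ for large $\sigma$.

Next we prove a variant of Lemma 2.1 for $\hat g$. Along a minimizing geodesic from $p$, (5.6) shows that the polar Jacobian satisfies
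$$J''=-K_{\hat g}J\le\big(1+\varphi''+\tfrac12\varphi'^2\big)J .$$
Put $Y=e^\varphi J$ and $P=Y\Delta_\varphi r=e^\varphi(J'-\varphi'J)$. Then
$$Y'=P+2\varphi'Y,\qquad P'\le\big(1-\tfrac12\varphi'^2\big)Y .$$
For $r<\pi/2$, the function $S=P-Y\tan r$ therefore satisfies
$$S'\le-S\tan r-\tfrac12Y(\varphi'+2\tan r)^2,\qquad S(0)=e^{\varphi(p)} .$$
Thus $S\le e^{\varphi(p)}$, and so
$$\Delta_\varphi r\le1+C/J\quad\text{almost everywhere on }D.\tag{5.8}$$

Fix a nonzero $\zeta\in C_c^\infty(\operatorname{int}D)$, and let $d\mu=e^{-\varphi}d\mathrm{vol}_{\hat g}$. By semiconcavity we may test (5.8) against the Lipschitz function $\zeta^2/r$. This gives
$$\int\frac{\zeta^2}{r^2}\,d\mu\le2\int\frac{|\zeta|\,|\nabla\zeta|_{\hat g}}r\,d\mu+\int\frac{\zeta^2}r\,d\mu+C\int_D\frac{d\mathrm{vol}_{\hat g}}{rJ}.$$
Using Young's inequality and $r\le\frac14$, we get
$$\frac14\int\frac{\zeta^2}{r^2}\,d\mu\le2\int|\nabla\zeta|_{\hat g}^2\,d\mu+C\int_D\frac{d\mathrm{vol}_{\hat g}}{rJ}.\tag{5.9}$$

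The first integral on the right is independent of $\sigma$, by conformal invariance in dimension two. By polar coordinates and the lower bound in (5.7), the second is at most
$$2\pi\int_{C^{-1}e^{-C\sigma}}^1\frac{dr}r=O(\sigma).$$
However, the upper bound in (5.7) gives $r^{-2}d\mathrm{vol}_{\hat g}\ge C^{-2}\sigma^2d\mathrm{vol}_h$ on $D$. So the left side of (5.9) is at least a positive constant times $\sigma^2$. This is a contradiction for large $\sigma$. ∎

For $m=2$, put $v=\lambda/w$ and $\varphi=f|_\Sigma=\log w$. By (5.3), $\hat g=e^{-2\sigma v}h=A^{-1}g_t$, so $\hat g$ is complete. By (5.1), inequality (4.3) says that the left side of (5.6) is at least $\beta\hat g$. By (5.2) and Lemma 5.1(1), we have $\beta\ge-1$ for arbitrarily large $\sigma$.

Lemma 5.2 now shows that $w$ is constant. Then (5.6) reads $K_h\ge-e^{-2\sigma v}$, and letting $\sigma\to\infty$ gives $K_h\ge0$. This proves (b) for $n=3$.

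### 5.3. Dimension $n=2$

Let $x$ be an arclength coordinate for $h_1=wh$. Then
$$Q=w+\lambda\sigma,\qquad g_t=AQ^{-1}dx^2,\qquad u=(AQ)^{1/2}.$$
The vector field $e=(Q/A)^{1/2}\partial_x$ has unit length, and it satisfies $eu=\frac12w'$ and $e(eu)/u=w''/(2A)$. So (4.3) is equivalent to
$$w''(x)\ge2\beta(t)\qquad\text{for all }x\text{ and }t.\tag{5.10}$$
By (5.2) and Lemma 5.1(1), $w''\ge0$.

If $w$ is constant, we are in case (b). Otherwise $\Sigma$ is not a circle, so $x$ ranges over an open interval. For fixed $t>0$, the complete metric $g_t$ is at most $\frac{A}{\lambda\sigma}dx^2$, so this interval is $\mathbb R$.

Finally, $\partial_tf\equiv0$ would give $a=-\lambda/(2w)$ in (4.2), forcing $w$ to be constant. Hence $N=1$, and we are in case (c). This completes the proof of Theorem A. ∎

## 6. Sharpness and comparison with earlier work

### 6.1. Case (c) occurs

For $\lambda>0$, consider on $[0,\infty)\times\mathbb R$
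$$g=dt^2+\frac{dx^2}{1+x^2+\lambda t},\qquad f=\tfrac12\log(1+x^2+\lambda t).$$
The metric is complete, since $g\ge dt^2+dx^2/(1+\lambda T+x^2)$ on $\{t\le T\}$. Here $A=1$, $a=\beta=0$ and $w=1+x^2$. By Lemma 4.1 and (5.10), conditions (1.2) hold with $N=1$.

Every normal geodesic is an $f$-complete $\Sigma$-ray. The boundary has nonconstant geodesic curvature $\lambda/(2+2x^2)$. Hence $g$ is not a warped product over $[0,\infty)$.

### 6.2. The growth threshold is sharp

Let $n\ge3$, $\lambda\ge0$ and $\epsilon>0$. Define $f=m\log u$ by
$$u(t)^2=(t+e)\log^{1+\epsilon}(t+e).$$
Then $s(t)=\int_0^tu^{-2}$ has a finite limit $s_\infty$. Choose $\delta>0$ so small that
$$y(s)=e^{-\lambda s}-\delta e^{(\lambda+1)s}$$
is positive on $[0,s_\infty]$. Note that $y_{ss}<\lambda^2y$ and $y_s(0)<-\lambda y(0)$.

On $[0,\infty)\times S^m$ put $g=dt^2+e^{2\psi}h_\Lambda$, where $e^\psi=u\,y(s)$ and $h_\Lambda$ is the round metric with $\operatorname{Ric}_{h_\Lambda}=\Lambda h_\Lambda$. For $r=t$ we have $\eta=y_s/y$. Hence $H_f>m\lambda u^{-2}$, and (2.2) gives
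$$E(\partial_t,\partial_t)=mu^{-4}(\lambda^2-y_{ss}/y)>0 .$$
By (4.4), the mixed terms of $E$ vanish, and
$$E|_{TS^m}=\Big[\Lambda-y^2\Big(u^2\phi''+(m-2)\eta\phi'+u^{-2}\big(\eta_s+m\eta^2-m\lambda^2\big)\Big)\Big]h_\Lambda .$$
The term subtracted from $\Lambda$ is bounded in $t$ and independent of $\Lambda$. So $E>0$ for large $\Lambda$.

These strict inequalities survive a $C^2$-small compactly supported perturbation of the slice metrics $g_t$. Choose one that makes some slice non-umbilic. The new metric still has the form $dt^2+g_t$, so every normal geodesic is a $\Sigma$-ray. It satisfies (1.2) with $N=1$, and
$$f=\tfrac m2\big(\log t+(1+\epsilon)\log\log t\big)+O(1)\qquad(t\to\infty).$$
But it is not a twisted product over $[0,\infty)$, because a level set of $\rho$ is not umbilic.

### 6.3. The $\varepsilon$-range of Kuwae–Sakurai

The theorem [KS, Theorem 4.1] assumes that $(1-\varepsilon)f$ is bounded above on $M$. This is no restriction if $\varepsilon=1$, or if $N=n$, where $f$ is constant. We show that in all other cases Theorem A applies, even when $(1-\varepsilon)f$ is bounded above only along the given $\Sigma$-ray $\gamma$.

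For $\varepsilon=0$ their curvature conditions are (1.2), and $\gamma$ is clearly $f$-complete. This covers $N=1$, where only $\varepsilon=0$ is allowed.

Now let $N\ne1,n$ and $\varepsilon\ne0,1$. Put
$$\varepsilon_0=\frac{N-1}{N-n},\qquad \alpha=1-\frac{\varepsilon^2}{\varepsilon_0},\qquad V=e^{2(1-\varepsilon)\phi}.$$
Their assumptions are $\alpha>0$ and
$$\operatorname{Ric}^N_f\ge-\frac m\alpha\lambda^2V^{-2}g,\qquad H_f\ge\frac m\alpha\lambda V^{-1}.$$
Along $\gamma$, put $\omega=\alpha V\Delta_f\rho/m$. Then (2.1) gives the inequality underlying [KS, Lemma 3.1]:
$$V\omega'\le\lambda^2-\omega^2-\alpha\varepsilon_0\Big(V\phi'+\frac{\varepsilon\,\omega}{\alpha\varepsilon_0}\Big)^2,\qquad\omega(0)\le-\lambda .$$
It follows that $\omega\le-\lambda$. Since $V$ is bounded along $\gamma$, any value $\omega<-\lambda$ would lead to blow-up in finite time. So $\omega\equiv-\lambda$, and the square vanishes. Therefore
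$$V'=\frac{2\varepsilon(1-\varepsilon)\lambda}{\alpha\varepsilon_0}.$$
A bounded positive affine function on $[0,\infty)$ is constant. Hence $\lambda=0$ and $f$ is constant along $\gamma$. The curvature conditions are then (1.2), and $\gamma$ is $f$-complete, so Theorem A applies.
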